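# The modal logic of almost all finite frames is not recursively axiomatizable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the set of modal formulas valid in almost all finite Kripke frames is $\Pi^0_3$-complete. This settles, in the negative, the problem of axiomatizing almost sure frame validity. The theorem also holds for reflexive frames and for symmetric frames. The proof disproves the zero-one law for reflexive frames, which was also open.

## 1. Introduction

A *frame* is a directed graph, with loops allowed. A formula of basic modal logic is *valid* in a frame if it holds at every vertex under every valuation. It is *satisfiable* in the frame if its negation is not valid there. For a class $\mathcal C$ of frames, let $\mathrm{ML}^{as}(\mathcal C)$ be the set of formulas whose probability of being valid in a uniformly random $\mathcal C$-frame on $\{1,\dots,n\}$ tends to $1$. For the class of all frames, write $\mathrm{ML}^{as}$.

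### Previous results

Halpern and Kapron [5] claimed a zero-one law for frame validity and proposed an axiomatization of $\mathrm{ML}^{as}$. Le Bars [7] refuted the zero-one law. Goranko and Kapron [4] axiomatized the logic of the countable random frame. They proved that it is decidable in exponential time and that it is properly contained in $\mathrm{ML}^{as}$. Goranko [3] studied the additional validities and posed problems and conjectures about a complete axiomatization.

Axiomatizations have since been found for other classes: by Verbrugge [12] for the frames of provability logic, and by Sliusarev [10] for several Euclidean and transitive classes. Both papers record the axiomatization of $\mathrm{ML}^{as}$ as open. Verbrugge also records as open the zero-one law for reflexive frames, the frames of the logic **T**.

Satisfiability in a frame is expressible in EMSO(FO²), existential monadic second-order logic with two first-order variables. Zhukovskii [13] disproved the convergence law for this logic on $G(n,p)$ for two special values of $p$. Popova and Zhukovskii [9] did so for $p=1/2$, and Akhmejanova and Zhukovskii [1] for every constant $p$. Kaufmann and Shelah [6] had interpreted arithmetic in random structures using full monadic logic, but their coding is not available with two variables.

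### New results

Throughout, $\mathcal C$ is one of six classes: all frames, the reflexive frames, the irreflexive frames, or the symmetric members of one of these three classes.

**Theorem 1.** *The set $\mathrm{ML}^{as}(\mathcal C)$ is $\Pi^0_3$-complete under many-one reductions. So is the set of formulas whose probability of validity in a random $\mathcal C$-frame converges. Both statements hold already for formulas of modal depth at most $4$.*

This has three consequences.

1. $\mathrm{ML}^{as}$ is undecidable and has no recursively enumerable (r.e.) axiomatization. Even a $\Sigma^0_3$ set of axioms cannot suffice, since its consequences form a $\Sigma^0_3$ set.
2. The convergence law for frame validity fails for the frames of **T**, **KB** and **KTB**. Hence so does the zero-one law.
3. It is $\Pi^0_3$-complete to decide whether an equality-free EMSO(FO²) sentence has limiting probability $0$ on $G(n,1/2)$. The same holds for deciding whether it has a limiting probability at all. This follows by the standard translation of modal formulas.

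Theorem 1 follows from the next statement. For $E\subseteq\mathbb N_+^2$, put $E_i=\{a:(i,a)\in E\}$.

**Theorem 2.** *From an index of an r.e. set $E\subseteq\mathbb N_+^2$ one can compute a formula $\varphi_E$ of modal depth at most $4$ with the following property. Let $p_n$ be the probability that $\varphi_E$ is satisfiable in a random $\mathcal C$-frame on $n$ vertices. Then $\liminf p_n=0$, and $p_n\to0$ if and only if every $E_i$ is finite.*

*Proof of Theorem 1.* The probabilities are computable rationals, so both sets are $\Pi^0_3$. Finiteness of an r.e. set is $\Sigma^0_2$-complete [11], so "every $E_i$ is finite" is $\Pi^0_3$-complete. The map $E\mapsto\neg\varphi_E$ reduces this problem to both sets. ∎

### Method

The key idea comes from Zhukovskii [13]. A domination requirement bounds the size of a set from below, and a prescribed internal structure bounds it from above. At a critical point the two bounds meet, the leading terms of the first moment cancel, and the structure exists only for special $n$. The same paper obtains non-convergence by restricting a dominating structure to a sparse, definable set of sizes. We use the three-part critical structure of [1]. A similar balance, for kernels of digraphs, underlies [7].

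Our new step is to use critical structures to measure sets. One critical structure singles out a small set $W$, for which there are very few possibilities. Further critical structures then exist or fail to exist according to inequalities such as $2^{-|H|}|P|\le|Q|$ between subsets of $W$. This yields exact arithmetic. Finally, we use the arithmetic to tune the expected number of copies of the first structure to $\Theta(2^{-17i})$.

Besides standard probabilistic inequalities, the proof of Theorem 2 uses only Matiyasevich's theorem on single-fold exponential representations, stated in Section 6.

## 2. Preliminaries

Let $V=\{1,\dots,n\}$. Arcs between distinct vertices are present independently with probability $1/2$. In the symmetric case, $uv$ and $vu$ are the same arc. None of our structures depends on loops. Logarithms are binary, "w.h.p." means with probability $1-o(1)$, and
$$L=\log n,\qquad L_0=L-4\log L .$$
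For a vector $\mathbf x$, put $\gamma(\mathbf x)=\sum_{j<j'}x_jx_{j'}$.

For $X\subseteq V$, let $Z(X)$ be the set of vertices outside $X$ with no successor in $X$. It is defined by the modal formula $\neg X\wedge\neg\Diamond X$. We say that $X$ *dominates* $T$ if $T\cap Z(X)=\varnothing$.

A *triad* is a triple $K=(K_1,K_2,K_3)$ of nonempty sets with $K_j\subseteq Z(K_{j'})$ for $j<j'$. Its parts are disjoint, and we also write $K$ for their union. The triad *covers* $T$ if each $K_j$ dominates $T\setminus K$.

**Lemma 3.** *W.h.p. the following event $\mathcal G$ holds.*

* **(G1)** *Let $|X|\le L_0$ and $X'\subseteq X$. The number of vertices outside $X$ whose set of successors in $X$ equals $X'$ is $(1\pm3/L)\,n2^{-|X|}$.*
* **(G2)** *Let $X,X'$ be disjoint, with $|X|\le L_0$ and $|X'|\le4$. At least $L^3$ vertices of $Z(X)\setminus X'$ have arcs to and from every vertex of $X'$.*
* **(G3)** *If all parts of a triad have size at least $0.6L$, then all have size at most $10L$.*

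*Proof.* In (G1) and (G2) there are at most $\exp((\ln2+o(1))L^2)$ pairs $(X,X')$. The counts are binomial, with means at least $(1-o(1))L^4$ and $\Omega(L^4)$ respectively. Chernoff's inequality bounds each failure probability by $2e^{-L^2}$.

A violation of (G3) contains a triad with part sizes $\lceil0.6L\rceil,\lceil0.6L\rceil,\lceil10L\rceil$ in some order. The expected number of these is at most $3n^{11.2L+3}2^{-12L^2}=o(1)$. ∎

By (G2) with $X=\varnothing$, on $\mathcal G$ the operators $\Box\Box$ and $\Diamond\Diamond$ mean "everywhere" and "somewhere".

The next lemma expresses the criticality of triads. For $\mathbf k=(k_1,k_2,k_3)$, put
$$F_t(\mathbf k)=2^{-\gamma(\mathbf k)}\prod_{j=1}^3\frac{t^{k_j}}{k_j!}\,e^{-t2^{-k_j}},\qquad g(\delta)=2^{-\delta}-1+\delta\ln2 .$$
Note that $g(\delta)\ge c\min(\delta^2,|\delta|)$ for an absolute constant $c>0$.

**Lemma 4.** *Let $n^{0.9}\le t\le n$, define $\ell$ by $\ell2^\ell=t$, and suppose that all $k_j\ge\log t-5\log L$. Then*
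$$F_t(\mathbf k)=O(\ell^{-3/2})\exp\Big(-\frac\ell2\sum_jg(k_j-\ell)\Big).$$
*In particular $F_t(\mathbf k)=O(1)$. If some $k_j>L+L^{2/3}$, then $F_t(\mathbf k)\le e^{-\Omega(L^{5/3})}$.*

*Proof.* Put $\delta_j=k_j-\ell$. We have $\ell^k/k!=O(e^\ell/\sqrt\ell)$ for all $k$, and $\ell\sum k_j-\gamma(\mathbf k)=-\ell\sum\delta_j-\gamma(\boldsymbol\delta)$. Hence
$$F_t(\mathbf k)=O(\ell^{-3/2})\,2^{-\gamma(\boldsymbol\delta)}\exp\Big(-\ell\sum_jg(\delta_j)\Big).$$
Suppose $\delta_j\delta_{j'}<0$, and let $\Delta=\max(|\delta_j|,|\delta_{j'}|)$. The negative factor has absolute value at most $5\log L$, so
$$|\delta_j\delta_{j'}|\le5\log L\cdot\min(\Delta^2,\Delta)=O(\log L)\big(g(\delta_j)+g(\delta_{j'})\big).$$
Since $\ell=\Theta(L)$, the lemma follows. ∎

From now on, $\ell$ is defined by $\ell2^\ell=n$.

## 3. Bases

A *base* is a tuple $(K_1,K_2,K_3,Y_1,\dots,Y_{14})$ of pairwise disjoint nonempty sets satisfying the following conditions, where $W=\bigcup_jY_j$.

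* **(B1)** $K$ is a triad covering $V\setminus W$.
* **(B2)** $W\subseteq Z(K_1)$, and $Y_j\subseteq Z(Y_{j'})$ for $j<j'$.
* **(B3)** $Y_1\cup Y_2\cup Y_3$ dominates $K_2$.

Write $k_j=|K_j|$, $y_j=|Y_j|$, $w=\sum y_j$ and $d=y_1+y_2+y_3$. A base is *even* if $\max y_j\le w/2$. Note that $W=Z(K_1)\setminus K$, and that the definition does not involve arcs between $K_3$ and $W$.

On $\mathcal G$, every base satisfies
$$L_0<k_j\le10L\quad(j=1,2,3),\qquad w\le3L^4. \tag{1}$$
Indeed, suppose $k_j\le L_0$. Apply (G2) with $X=K_j$, letting $X'$ consist of one vertex from each of $Y_1$, $Y_2$ and the other two parts of $K$. The resulting vertex lies neither in $K$ nor in $W$, contradicting (B1). Now (G3) gives $k_j\le10L$. Applying (G1) to a subset of $K_1$ of size $\lfloor L_0\rfloor$ gives the bound on $w$.

In all expectations below we count only bases satisfying (1). There are $L^{O(1)}$ such size vectors. Let $\beta(\mathbf k,\mathbf y)$ be the expected number of bases with given sizes. The required non-arcs and the domination conditions concern disjoint sets of pairs. Since $(|K|+w)2^{-k_j}=o(1)$, we obtain
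$$\beta(\mathbf k,\mathbf y)\le2F_n(\mathbf k)\,\frac{z^w2^{-\gamma(\mathbf y)}}{\prod_jy_j!}\,e^{-k_22^{-d}},\qquad\text{where } z=n2^{-k_1}\le L^4. \tag{2}$$
Define
$$\Phi(\ell,\mathbf y)=\ell^{\,w-3/2}\,e^{-\ell2^{-d}}\,\frac{2^{-\gamma(\mathbf y)}}{\prod_jy_j!}.$$

**Lemma 5.** *For large $n$, the following bounds hold uniformly.*

* (a) *$\beta(\mathbf k,\mathbf y)\le2^{-w}n^{1/200}$.*
* (b) *If $\max y_j\le w/2$, then $\beta(\mathbf k,\mathbf y)\le2F_n(\mathbf k)\,2^{4w\log L-w^2/4}\le 2F_n(\mathbf k)\,2^{16\log^2L}$.*
* (c) *If $w\le20\log L$, then $\sum_{\mathbf k}\beta(\mathbf k,\mathbf y)=O(\Phi(\ell,\mathbf y))$.*

*Consequently, w.h.p. every base has $w\le L/100$, and every even base has $w\le20\log L$ and $k_3\le L+L^{2/3}$.*

*Proof.* Put $\delta_j=k_j-\ell$, so that $z=\ell2^{-\delta_1}$.

(a) Let $a=\max y_j$ and $b=w-a$. Since $13\le b\le13a$, we have $\gamma(\mathbf y)\ge ab\ge12a+b^2/169$. Thus
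$$\frac{(2z)^w2^{-\gamma(\mathbf y)}}{\prod y_j!}\le\frac{(2^{-11}z)^a}{a!}\,(2z)^b2^{-b^2/169}\le\exp\big(2^{-11}z+O(\log^2L)\big).$$
The inequality $\ln\lambda\le\lambda/2$ gives $z\le2\ell(1+g(\delta_1))$. By (2) and Lemma 4,
$$2^w\beta(\mathbf k,\mathbf y)\le\exp\big(2^{-10}L+O(\log^2L)\big)\le n^{1/200}.$$

(b) Here $\gamma(\mathbf y)=\frac12\sum y_j(w-y_j)\ge w^2/4$. Apply (2).

(c) We have $z^w\le\ell^we^{w|\delta_1|}$ and $e^{-k_22^{-d}}\le e^{-\ell2^{-d}}e^{|\delta_2|}$. Since $w^2=o(\ell)$, we also have $w|\delta|\le\frac\ell4g(\delta)+O(1)$ for all $\delta$. Apply (2), Lemma 4 and the bound $\sum_{\mathbf k}\exp(-\frac\ell4\sum_j g(\delta_j))=O(1)$.

The last assertion follows from (a), (b), Lemma 4 and Markov's inequality. ∎

We next choose sizes for which the maximum of $\Phi$ has a prescribed order. For positive integers $i,r$, put $s=17r^2+i$ and $y=4^s$, and let
$$\mathbf y(i,r)=(8y,\ 4y,\ 2y,\ 4y,\ 4y,\ 2y-87,\ y+87,\ y+17r,\ y-17r,\ y,\ y,\ y,\ y,\ y).$$
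For this vector, $w=32y$ and $d=14y$. All its entries lie between $w/64$ and $w/4$.

**Lemma 6.** *For $\mathbf y=\mathbf y(i,r)$ and $\theta>0$, with absolute implied constants,*
$$\Phi(\theta w2^d,\mathbf y)=\Theta(2^{-17i})\,\theta^{\,w-3/2}e^{w(1-\theta)}=O\big(2^{-17i}\sqrt\theta\,e^{-2\theta}\big).$$

*Proof.* The dependence on $\theta$ is immediate from the definition, and the last bound follows from $\theta e^{1-\theta}\le1$. So take $\theta=1$. Stirling's formula gives
$$\Phi(w2^d,\mathbf y)=\Theta(w^{-2})\,\frac{w!}{\prod y_j!}\;2^{d(w-3/2)-\gamma(\mathbf y)}.$$
Direct expansion gives $\gamma(\mathbf y)=448y^2+87y-289r^2-87^2$ and $d(w-3/2)=448y^2-21y$.

Let $\rho_j\in\{1,2,4,8\}$ be the coefficient of $y$ in $y_j$. Since $y_j-\rho_jy=O(\sqrt y)$, Stirling's formula also gives
$$\frac{w!}{\prod y_j!}=\Theta(w^{-13/2})\prod_j(32/\rho_j)^{y_j}=\Theta\big(w^{-13/2}\,2^{108y}\big).$$
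Multiplying, we get $\Theta(y^{-17/2}2^{289r^2})=\Theta(2^{289r^2-17s})=\Theta(2^{-17i})$. ∎

## 4. Tests

Fix a base and put $U=V\setminus(K\cup W)$. For $A\subseteq V$ and $P,Q,R\subseteq W$, define
$$S_1=U\cap A\cap Z(P),\qquad S_0=U\setminus A,\qquad T=(U\cap Z(Q))\setminus Z(R).$$
A *certificate* for $(A,P,Q,R)$ is a triple $C=(C_1,C_2,C_3)$ such that:

* **(C1)** $C$ is a triad contained in $S_0\cup S_1$ and covering $T$;
* **(C2)** for each $j$, the set $(C_j\cap A)\cup(K_3\setminus A)$ dominates $T\setminus C$.

The quadruple is a *test* if $R\cap Q=\varnothing$, $|R|\ge2$, and it has one of two forms.

* *Linear:* $A=V$. We put $\alpha=1$.
* *Scaled:* $A=Z(H)$ or $A=V\setminus Z(H)$, where $H\subseteq W\setminus P$ has size $h\ge1$ and $|R|\ge80h$. We put $\alpha=2^{-h}$ or $\alpha=1-2^{-h}$ respectively. The set $H$ is part of the data of the test.

A test is *true* if $\alpha|P|\le|Q|$. Put $\varepsilon=2^{-|R|}$.

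Informally, (C2) forces about $\alpha L$ vertices of each $C_j$ into $Z(P)$, at a cost of $\alpha|P|L$ bits. Having to dominate only $Z(Q)$ saves $|Q|L$ bits. The set $R$ provides a small margin in the case of equality.

Call a base *regular* if (G1) holds for all $X\subseteq K\cup W$ with $|X|\le L_0$. Call it *balanced* if
$$\big||K_3\cap Z(H)|-2^{-|H|}k_3\big|\le L^{2/3}\qquad\text{for all }H\subseteq W.$$
Being a base, being regular and being balanced depend only on arcs with an end in $K\cup W$. So do the sets $S_0,S_1,T$ of a test. After conditioning on those arcs, the frame on $U$ is still uniformly random.

Conditioning on a fixed tuple being a base does not affect the arcs from $K_3$ to $W$. Hoeffding's inequality therefore gives
$$\Pr(\text{unbalanced}\mid\text{base})\le2^{w+1}e^{-L^{1/3}/5}. \tag{3}$$

For a test over a regular base with $w\le L/100$, the sizes $|S_1|$, $|S_0|$ and $|T|$ are, up to factors $1+O(1/L)$,
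$$\alpha2^{-|P|}n,\qquad(1-\alpha)n,\qquad(1-\varepsilon)2^{-|Q|}n. \tag{4}$$
Hence, for $c\le10L$, the number of $c$-subsets of $S_0\cup S_1$ with exactly $a$ vertices in $S_1$ is
$$\Theta(1)\,\frac{n^c}{c!}\,2^{-|P|a}\binom ca\alpha^a(1-\alpha)^{c-a},\qquad\text{with }0^0=1. \tag{5}$$

**Proposition 7.** *W.h.p. no false linear test over any base has a certificate, and no false scaled test over any even base has a certificate.*

*Proof.* By Lemmas 3 and 5, it suffices to consider regular bases satisfying (1) and $w\le L/100$. For a certificate, put $c_j=|C_j|$ and $a_j=|C_j\cap A|$. We claim that on $\mathcal G$,
$$L_0-|Q|<c_j\le10L,\qquad a_j>L_0-|Q|-|K_3\setminus A|. \tag{6}$$

Suppose $c_j+|Q|\le L_0$. Apply (G2) with $X=C_j\cup Q$, letting $X'$ consist of one vertex of $R$ and one from each other part of $C$. One of the resulting vertices is outside $K\cup W$. It belongs to $T\setminus C$ and contradicts (C1). Now (G3) gives $c_j\le10L$.

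If the last inequality in (6) fails, apply (G2) with $X=(C_j\cap A)\cup(K_3\setminus A)\cup Q$ and with $X'$ a single vertex of $R$. One of the resulting vertices is outside $K\cup W\cup C$, and it contradicts (C2). This proves the claim.

Now fix a tuple and condition only on the arcs with an end in $K\cup W$, assuming that they make it a base as above. Fix a test and put $t=|T|$. A given triple of disjoint sets satisfying (6) is a triad covering $T$ with probability at most
$$(1+o(1))\,2^{-\gamma(\mathbf c)}\prod_je^{-t2^{-c_j}}.$$
By (4), $n/t\le2^{|Q|+2\varepsilon}(1+O(1/L))$. By (5), the conditional expected number of certificates with given $\mathbf c,\mathbf a$ satisfying (6) is therefore
$$O(1)\,F_t(\mathbf c)\prod_{j=1}^3 2^{(|Q|+2\varepsilon)c_j-|P|a_j}. \tag{7}$$
Lemma 4 applies to $F_t(\mathbf c)$ by (4) and (6). There are $L^{O(1)}$ choices of $\mathbf c,\mathbf a$.

*False linear tests.* Here $a_j=c_j$, $|P|\ge|Q|+1$ and $2\varepsilon\le1/2$. Since $\sum c_j\ge2.9L$, the sum of (7) over $\mathbf c$ is at most $1/n$. Each base has at most $8^w$ linear tests. By Lemma 5(a), the union bound over all bases and tests is at most
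$$L^{O(1)}\,n^{1/200}\,4^{L/100}\,n^{-1}=o(1).$$

*False scaled tests.* By Lemma 5(b), the expected number of even bases is at most $2^{O(\log^2L)}$. By Lemma 5 and (3), we may therefore assume that the base is balanced, that $w\le20\log L$, and that $k_3\le L+L^{2/3}$. Then (6) gives $a_j\ge\alpha L-3L^{2/3}$.

Since $80h\le|R|\le w$, we have $2^{-h}\ge L^{-1/4}$ and $2\varepsilon\le2^{-h-1}$. Since the test is false and $2^h\alpha$ is an integer, $\alpha|P|-|Q|\ge2^{-h}$.

If some $c_j>L+L^{2/3}$, then (7) is at most $\exp(-\Omega(L^{5/3})+O(L\log L))$. Otherwise each exponent in (7) is at most
$$-2^{-h-1}L+O(L^{2/3}\log L)\le-L^{3/4}/3.$$
There are at most $2\cdot16^w=L^{O(1)}$ scaled tests per base. The union bound is at most $2^{O(\log^2L)-L^{3/4}}=o(1)$. ∎

## 5. Existence of bases and certificates

One second moment estimate serves both purposes. Let $k\to\infty$. Consider a random frame on a set $U$ with $|U|\le k^{O(1)}2^k$, and a fixed set $T\subseteq U$ with $\tau:=|T|2^{-k}=O(k)$. We treat two situations.

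* **(I)** A *pattern* is a triple of disjoint $k$-sets. It *occurs* if it is a triad covering $T$. Here we put $W=\varnothing$ and $w=\gamma(\mathbf y)=0$.
* **(II)** $T=U=V$. A *pattern* is a tuple of disjoint sets of sizes $k,k,k,y_1,\dots,y_{14}$. It *occurs* if it is a base. We assume $w\to\infty$, $w=O(\log k)$, $\min y_j\ge w/64$ and $k2^{-d}=O(\log k)$.

A family of patterns is *spread* if, for every $m$, a uniformly random member contains any given $m$ vertices with probability at most $(k^{O(1)}2^{-k})^m$.

**Lemma 8.** *Let $\xi$ count the occurring members of a spread family, and let $\mu=\mathbb E\xi$. Then*
$$\mathbb E\xi^2\le(1+o(1))\mu^2+O(\mu).$$

*Proof.* Each pattern occurs with probability $(1+o(1))\pi$, where
$$\pi=2^{-3k^2-kw-\gamma(\mathbf y)}e^{-3\tau}q. \tag{8}$$
Here $q=1$ in (I), and $q=(1-2^{-d})^k\ge k^{-O(1)}$ in (II).

Consider pairs of patterns $\sigma,\sigma'$ with exactly $m$ common vertices. They form a proportion at most $(k^{O(1)}2^{-k})^m$ of all pairs. Let $m_0=\lceil\log^2k\rceil$.

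*Small overlaps: $m\le m_0$.* By Bonferroni's inequality, a vertex outside both patterns has a successor in each of the six sets $K_j,K'_j$ with probability at most $1-6\cdot2^{-k}+15\cdot2^{m-2k}$. So this holds for all such vertices of $T$ with probability at most $(1+o(1))e^{-6\tau}$, independently of the arcs inside the patterns.

Disjoint pairs therefore contribute at most $(1+o(1))\mu^2$. For $m\ge1$, ignore (B3) and note that the patterns share at most $m^2$ required non-arcs. These pairs contribute at most
$$2q^{-2}\mu^2\sum_{m\ge1}\big(k^{O(1)}2^{m_0-k}\big)^m=o(\mu^2).$$

*Medium overlaps: $m_0<m\le3k-m_0$.* Apart from pairs inside $W$, the required non-arcs of $\sigma$ form a tripartite graph with parts $K_1$, $K_2\cup W$ and $K_3$. So at most $m^2/3+w^2$ of them are shared. Ignoring all domination conditions, each such $m$ contributes at most
$$\mu^2\,2^{O(k\log k)-m(3k-m)/3}\le\mu^2\,2^{-\Omega(k\log^2k)}.$$

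*Large overlaps: $m>3k-m_0$.* Condition on $\sigma$ occurring. It suffices to show that the expected number of such occurring $\sigma'$ is $O(1)$.

Call a pair of vertices *new* if $\sigma'$ requires a non-arc on it and $\sigma$ does not. Apart from its required non-arcs, the event that $\sigma$ occurs is increasing. By Harris's inequality, the requirements on any $N$ new pairs hold with conditional probability at most $2^{-N}$.

We have $|K'\setminus K|\le m_1:=m_0+2w=o(k)$. For each $j$, choose a part of $K'$ containing the most vertices of $K_j$, and call it the *home* of $K_j$. It contains at least $k/4$ vertices of $K_j$. Let $a$ be the number of vertices of $K\cap K'$ that are not in the home of their part. Let $b=|K'\cap W|$ and $c=|K'\setminus(K\cup W)|$.

Each of the $a$ vertices forms at least $k/4$ new pairs inside its own part of $K$. Each of the $b$ vertices forms at least $k-m_1$ new pairs with $K_2\cup K_3$. Each of the $c$ vertices forms at least $2k-m_1$ new pairs with $K$. All these pairs are distinct. The number of triples $K'$ with given $a,b,c$ is at most $27(9k)^a(9kw)^b(9k|U|)^c$. So the expected number of them that are triads is at most
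$$27\,\big(9k2^{-k/4}\big)^a\big(9kw2^{m_1-k}\big)^b\big(9k|U|2^{m_1-2k}\big)^c.$$
The sum over $(a,b,c)\ne(0,0,0)$ is $2^{-\Omega(k)}$. A triad $K'$ belongs to at most $14^w=k^{O(1)}$ occurring patterns, since it determines $W'$. These terms therefore contribute $o(1)$.

If $a=b=c=0$, then $K'$ is one of the six permutations of $K$. This finishes case (I). In case (II), $W'=Z(K'_1)\setminus K\subseteq W$ by (B1), so $W'=W$. Apply the same argument to the two partitions $(Y_j)$ and $(Y'_j)$ of $W$. At most $14^{14}(14w)^u$ partitions have $u$ vertices away from home. Each of them has at least $uw/(14\cdot64)$ new pairs. The expected number of occurring $\sigma'$ of this kind is at most
$$6\cdot14^{14}\sum_{u\ge0}\big(14w2^{-w/896}\big)^u=O(1).\qquad∎$$

**Proposition 9.** *Let $n=k2^k$. Fix a tuple with $k_1=k_2=k_3=k$ and $w=O(\log k)$. Condition on the arcs with an end in $K\cup W$, and suppose that they make the tuple a regular, balanced base. Then each true test with $2^{|R|}\le k^{1/8}$ has a certificate with conditional probability $1-o(1)$. The bound is uniform in the conditioning and in the test.*

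*Proof.* Let $\kappa=k-|Q|$. For a linear test put $a=\kappa$. For a scaled test put $a=\lceil\alpha k+k^{0.7}\rceil$. In the scaled case $\min(\alpha,1-\alpha)\ge k^{-1/640}$, so $a<\kappa$.

Consider all triples of disjoint $\kappa$-subsets of $S_0\cup S_1$ in which each part has exactly $a$ vertices in $S_1$. By (4), each nonempty $S_j$ has size at least $2^\kappa k^{-O(1)}$. So these triples form a spread family in situation (I), with $\kappa$ in place of $k$. Let $\xi$ count those satisfying (C1), and let $\mu=\mathbb E\xi$.

In the scaled case, the standard entropy bound gives
$$\binom\kappa a\alpha^a(1-\alpha)^{\kappa-a}\ge\frac1{\kappa+1}\exp\Big(-\frac{(a-\alpha\kappa)^2}{\kappa\alpha(1-\alpha)}\Big)\ge e^{-O(\sqrt k)}.$$
In the linear case this binomial probability equals $1$. Since the test is true, $|P|a\le|Q|\kappa+O(k^{0.7}\log k)$. Also $n2^{-|Q|}=k2^\kappa$ and $|T|2^{-\kappa}=(1-\varepsilon)k+O(1)$. Requiring the three parts to be disjoint changes their count by a factor $1-o(1)$. Thus (5) and (8) give
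$$\mu\ge e^{-O(k^{0.7}\log k)}\Big(\frac{k^\kappa}{\kappa!}\,e^{-(1-\varepsilon)k}\Big)^3=\exp\big(3\varepsilon k-O(k^{0.7}\log k)\big).$$
This tends to infinity because $\varepsilon k\ge k^{7/8}$. By Lemma 8 and Chebyshev's inequality, $\xi\ge\mu/2$ w.h.p.

For a linear test, (C2) follows from (C1). For a scaled test, balance gives $|K_3\setminus A|=(1-\alpha)k\pm L^{2/3}\le L_0$. Regularity then gives
$$|Z(K_3\setminus A)|\le2k\,2^{\alpha k+L^{2/3}}.$$
Given that $C$ satisfies (C1), a vertex of $T\setminus C$ has no successor in $C_j\cap A$ with probability at most $2^{-a}$, by Harris's inequality. So (C2) fails with probability at most $6k\,2^{L^{2/3}-k^{0.7}}=o(1)$. By Markov's inequality, w.h.p. fewer than $\mu/2$ triples satisfy (C1) but not (C2). Hence a certificate exists. ∎

## 6. Arithmetic

We use the following theorem of Matiyasevich [8].

> For every r.e. relation $\mathcal R(\mathbf a)$ on the natural numbers there is an integer polynomial $D$ such that the equation $D(\mathbf a,x_1,\dots,x_m,2^{x_1},\dots,2^{x_m})=0$ has exactly one solution $\mathbf x\in\mathbb N^m$ if $\mathcal R(\mathbf a)$ holds, and none otherwise.

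Applying it once to a universal r.e. relation shows that $D$ can be computed from an index of $\mathcal R$.

A *system* is a finite set of equations of the forms $x+x'=x''$ and $v2^x=z$. The unknowns range over the positive integers and need not be distinct.

**Lemma 10.** *From an index of $E$ one can compute a system, with distinguished unknowns $y_1,\dots,y_{14}$, whose solutions correspond bijectively to the pairs $(i,a)\in E$. In the solution corresponding to $(i,a)$:*

* *$(y_1,\dots,y_{14})=\mathbf y(i,r)$ for some $r=r(i,a)\ge a$;*
* *every unknown is at most $w/4$, where $w=\sum y_j$.*

*Proof.* We first define constants and multiplication so that all auxiliary unknowns are uniquely determined. Compound terms are handled by introducing one unknown for each subterm.

The equation $x2^x=x+x$ defines $1$. This gives all positive constants and the function $2^x$.

For squaring we use a classical device (compare Pheidas [2]). For $c\ge5$, we have $b=c^2$ if and only if there are positive integers $f,u,v$ with
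$$b+f+1=2^c,\qquad u2^c+1=2^b+u,\qquad u+v=c+v2^c. \tag{9}$$
To see this, put $M=2^c-1$. The equations say that $b<M$, $uM=2^b-1$ and $u=c+vM$. The second forces $b=cj$ for an integer $j$, and then $u=\sum_{l<j}2^{cl}\equiv j\pmod M$. Since $j,c<M$, the third forces $j=c$. Conversely, $c^2<M$ for $c\ge5$, so $b=c^2$ gives unique positive $f,u,v$. All subterms in (9) are then at most $2^{c^2+1}$.

Products are obtained from the identity
$$(x+x'+5)^2+25=(x+5)^2+(x'+5)^2+2xx'.$$

Now apply Matiyasevich's theorem to $E$, and regard $i$ and $a$ as unknowns too. Shift each $x_j$ by $1$ and clear the resulting powers of $2$ from the denominators. Move negative terms to the other side, and add $1$ to both sides. By the definitions above, this yields a system whose solutions correspond bijectively to $E$.

Let $r$ be $5$ plus the sum of all unknowns so far. Compute $r^2$ by (9), then $s=17r^2+i$ by additions, and then $y=2^{2s}$. Finally, define the entries of $\mathbf y(i,r)$ by additive equations. All new unknowns are uniquely determined, and no unknown exceeds $8y=w/4$. ∎

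## 7. Proof of Theorem 2

### The formula

For subsets $P,Q$ of the set $W$ of a base, let $P\preceq Q$ denote the following statement: there are two disjoint nonempty subsets of $W\setminus Q$, with union $R$, such that $(V,P,Q,R)$ has a certificate. Write $P\approx Q$ if $P\preceq Q$ and $Q\preceq P$.

Take the system from Lemma 10. Consider the assertion that there exist a base and nonempty sets $X_x\subseteq W$, one for each unknown $x$, with the following properties. The sets $X_x$ may overlap.

* **(F1)** For each $j$, we have $Y_j\preceq W\setminus Y_j$ and $X_{y_j}\approx Y_j$.
* **(F2)** For each equation $x+x'=x''$, there is a partition $X_{x''}=Q\sqcup Q'$ with $Q\approx X_x$ and $Q'\approx X_{x'}$.
* **(F3)** For each equation $v2^x=z$, there is a partition $X_z=Q\sqcup Q'$ with $Q\approx X_v$, and there are disjoint sets $H_1,\dots,H_{80}\subseteq W\setminus X_z$ with every $H_j\approx X_x$. Moreover, for $R=\bigcup H_j$ and $A=Z(H_1)$, both $(A,X_z,Q,R)$ and $(V\setminus A,X_z,Q',R)$ have certificates.

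This assertion quantifies existentially over finitely many sets. Its body is a conjunction of statements that certain sets are empty or nonempty. Those sets are built from the quantified ones by Boolean operations and $Z$, with $Z$ nested at most twice.

Use one propositional variable for each quantified set. Express emptiness of a set $\psi$ by $\Box\Box\neg\psi$, and nonemptiness by $\Diamond\Diamond\psi$. Let $\varphi_E$ be the conjunction. It has modal depth at most $4$. On $\mathcal G$, it is satisfiable exactly when the assertion holds.

### Upper bounds on $p_n$

Suppose that $\mathcal G$ and the w.h.p. conclusions of Lemma 5 and Proposition 7 hold, and that $\varphi_E$ is satisfiable. Then $P\preceq Q$ implies $|P|\le|Q|$. By (F1) the base is even, so $w\le20\log L$.

Give each unknown $x$ the value $|X_x|$. By (F2) the additive equations hold. The two quadruples in (F3) are scaled tests with $h=x$, so
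$$2^{-x}z\le v\qquad\text{and}\qquad(1-2^{-x})z\le z-v.$$
Together these give $z=v2^x$. The sizes therefore solve the system. Hence the base has size vector $\mathbf y(i,r)$ for some $i$ and some $r$ in
$$\mathcal R_i=\{r(i,a):a\in E_i\}.$$
Since $r(i,a)\ge a$, the set $\mathcal R_i$ is finite exactly when $E_i$ is.

*The lower limit is zero.* Take $n=\lfloor(m+\frac12)2^{m+1/2}\rfloor$ for integers $m\to\infty$. Then $\ell=m+\frac12+o(1)$, so Lemma 4 gives $F_n(\mathbf k)\le e^{-\Omega(L)}$ for all $\mathbf k$ satisfying (1). By Lemma 5(b), w.h.p. there is no even base. Thus $\liminf p_n=0$.

*If every $E_i$ is finite, then $p_n\to0$.* Put $\theta_{i,r}=\ell/(w2^d)$, where $w$ and $d$ are those of $\mathbf y(i,r)$. Lemmas 5(c) and 6 give
$$p_n\le o(1)+O(1)\sum_{i\ge1}2^{-17i}\sum_{r\in\mathcal R_i}\sqrt{\theta_{i,r}}\;e^{-2\theta_{i,r}}.$$
For fixed $i$ and $n$, the numbers $\theta_{i,r}$ for distinct $r$ differ by factors of at least $2$. So the inner sum is bounded by an absolute constant. For fixed $i$ it has finitely many terms, and each tends to $0$ as $n\to\infty$. Dominated convergence gives $p_n\to0$.

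### The lower bound

Suppose that $E_i$ is infinite for some $i$, and fix this $i$. Let $r\to\infty$ through $\mathcal R_i$, and put
$$\mathbf y=\mathbf y(i,r),\qquad k=w2^d,\qquad n=k2^k.$$
The family of all tuples of disjoint sets with sizes $k,k,k,\mathbf y$ is spread and satisfies the assumptions of (II). Let $\xi$ count the bases among them. By (8), Stirling's formula and Lemma 6,
$$\mu=\mathbb E\xi=(1+o(1))\,\frac{n^{3k+w}}{k!^3\prod y_j!}\,2^{-3k^2-kw-\gamma(\mathbf y)}\,e^{-3k-w}=\Theta(\Phi(k,\mathbf y))=\Theta(2^{-17i}).$$
By Lemma 8, for large $r$ we have $\Pr(\xi>0)\ge\mu^2/\mathbb E\xi^2\ge c_i$, where $c_i>0$ does not depend on $r$.

Fix a solution of the system with distinguished values $\mathbf y$. For each tuple, choose in advance subsets of $W$ of the correct sizes for the sets $X_x,Q,Q',H_j$ in (F1)–(F3). For each use of $\preceq$, choose a two-element set $R$. There is room for these choices: all unknowns are at most $w/4$, and every exponent $x$ in (F3) is at most $\log w$.

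This specifies a bounded number of tests for each tuple. All are true, and all satisfy $2^{|R|}\le w^{80}\le k^{1/8}$ for large $r$.

Call a base *bad* if it is unbalanced, or if it is regular and one of its specified tests has no certificate. By (3) and Proposition 9, the expected number of bad bases is $o(\mu)=o(1)$. So with probability at least $c_i-o(1)$, the event $\mathcal G$ holds and some base with these sizes is not bad. On $\mathcal G$ every base is regular, so this base satisfies (F1)–(F3).

Hence $\limsup p_n\ge c_i>0$, which completes the proof of Theorem 2. ∎
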